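\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sh}{\mathsf h}
\newcommand{\ka}{\kappa}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rad}{\operatorname{Rad}}

\title{Commutative Toeplitz Algebras on the Bergman Space
Arising from the Yang--Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

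\begin{document}
\maketitle

\begin{abstract}
We construct algebras of symbols on the unit ball whose Toeplitz operators
commute on every weighted Bergman space as a consequence of the Yang--Baxter
equation. We determine the maximal ideal spaces and the radicals of the
resulting Banach algebras. For cycles of two vector blocks, the isolated
characters are given by the functions $\log\sigma+R(\sigma)$, with $R$ rational,
that have prescribed critical points. In every dimension $n\ge4$ we obtain
a continuum of inequivalent self-adjoint algebras of polynomial symbols that
generate maximal abelian von Neumann algebras. None of them is contained in a
commuting class defined by invariance under a group.
\end{abstract}

\section{Introduction}

Write $\bB^n$ for the open unit ball of $\bC^n$. For $\lambda>-1$, the Bergman
space $\cA^2_\lambda(\bB^n)$ consists of the holomorphic functions that are
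square integrable for the probability measure proportional to
$(1-|z|^2)^\lambda dv(z)$. If $B_\lambda$ is the orthogonal projection onto this
space, each $f\in L^\infty(\bB^n)$ defines a Toeplitz operator
\[
T_f\psi=B_\lambda(f\psi),\qquad \psi\in\cA^2_\lambda(\bB^n).
\]

A basic problem is to find the classes of symbols whose Toeplitz operators
commute for every $\lambda$. The known answers come from symmetry. On the disk, a
sufficiently rich commuting class is invariant under a one-parameter group
\cite{GQV}. On the ball, the invariants of a maximal abelian group of
automorphisms form a commuting class \cite{QV}. So do the invariants of any
group whose representation is multiplicity free \cite{DOQ}.

Vasilevski \cite{V} found further commutative Banach algebras by adjoining
finitely many generators to the quasi-radial ones; see also \cite{Q}. Their
Gelfand theory was developed in \cite{BV} and by Rodriguez Rodriguez
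\cite{R22,R26}. There each additional generator lives on its own block of
variables. Apart from degenerate cases, such as a two-valued generator, its
powers cannot in general be added to the class. It is therefore natural to ask
whether a large \emph{algebra} of continuous symbols with commuting Toeplitz
operators must come from a group.

We show that there is a different source of commutativity. Arrange the
coordinates into rectangular matrices $X_1,\dots,X_N$, fix arbitrary matrices
$A_1,\dots,A_N$ of compatible sizes, and put
\[
C=X_1X_1^*A_1\,X_2X_2^*A_2\cdots X_NX_N^*A_N .
\]
Then all polynomial class functions of $C$, multiplied by arbitrary quasi-radial
functions, have commuting Toeplitz operators for every $\lambda$.

The simplest new self-adjoint case consists of all bounded measurable
functions of
\[
|x|,\quad |y|,\quad |\langle Ax,y\rangle|,\qquad (x,y)\in\bC^k\times\bC^k .
\]
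For unitary $A$ these are the invariants of a group. For almost every $A$ and
$k\ge2$, we prove that they generate a maximal abelian von Neumann algebra, and we
compute its joint spectrum. We also prove that no group accounts for this
algebra, and that the singular values of $A$, up to a common factor, are
invariants of the class. Thus the question above has a negative answer, and any
classification has to include continuous families of this kind.

Several tools are borrowed from quantum integrable systems. The fusion of
transfer matrices goes back to \cite{KRS}; for the Bethe subalgebras of Yangians
see \cite{NO}. Lemmas~\ref{fusion} and~\ref{capelli} are versions of Okounkov's
higher Capelli identities \cite{O}. The polynomial $Q(\sigma)$ below is a
Baxter operator (compare \cite{S,DM}), and the operators $\sh_j$ are
trigonometric Gaudin Hamiltonians. Describing Gaudin spectra by Wronskians and by
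equations without monodromy is a well-known idea; see \cite{MV,MTV,IKR}. We need
a resonant value of the twist and all complex values of the remaining parameters,
so we give direct proofs. To our knowledge, it has not been observed that these
structures produce algebras of Toeplitz symbols.

Section~\ref{sec:pre} collects notation and two lemmas. Commutativity is proved
in Section~\ref{sec:cyclic}, and Section~\ref{sec:two} solves the spectral
problem for two vector blocks. Section~\ref{sec:gelfand} describes the maximal
ideal space. Section~\ref{sec:rad} treats spectral invariance and the radical.
The maximal abelian algebras are studied in Section~\ref{sec:masa}.

\section{Preliminaries}\label{sec:pre}

Put $\nu=n+1+\lambda$ and $(t)_u=t(t+1)\cdots(t+u-1)$. For a polynomial $f$ in
$z,\bar z$, let $F_f$ be the differential operator obtained by replacing each
monomial $z^\beta\bar z^{\beta'}$ by $\partial^{\beta'}\circ z^\beta$.
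This is the Toeplitz operator with symbol $f$ on the Fock space with weight
$\pi^{-n}e^{-|z|^2}$, restricted to polynomials. For matrices of polynomials we
apply $F$ entrywise.

Suppose that the coordinates are divided into blocks, and let $r=(r_i)$ be the
tuple of Euclidean norms of the blocks. Functions of $r$ are called
\emph{quasi-radial}. Let $H_\ka$ be the space of holomorphic polynomials that
are homogeneous of degree $\ka_i$ in the $i$-th block, and let $P_\ka$ be the
orthogonal projection onto $H_\ka$.

\begin{lem}\label{fock}
Let $f$ be homogeneous of bidegree $(e_i,e_i)$ in the $i$-th block for every $i$,
and let $a$ be bounded and quasi-radial. Then $T_{af}$ and $F_f$ preserve $H_\ka$,
and $T_{af}=b\,F_f$ on $H_\ka$ for a scalar $b=b(a,e,\ka,\lambda)$.
If $a>0$ then $b>0$, and if $a=1$ then $b=1/(\nu+|\ka|)_{|e|}$.
\end{lem}

\begin{proof}
Invariance follows by rotating each block separately. Let
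$\psi,\psi'\in H_\ka$ and use polar coordinates in each block. The Bergman
integral of $af\psi\overline{\psi'}$ and the Gaussian integral of
$f\psi\overline{\psi'}$ are both multiples of the integral of
$f\psi\overline{\psi'}$ over the product of the unit spheres. In the same way,
the two inner products are proportional on $H_\ka$. The stated value of $b$ is
the quotient of the radial integrals.
\end{proof}

Let $V=\bC^k$. On $V^{\otimes u}$, write $P_{ab}$ for the flip of the factors $a$
and $b$, and $L_{(a)}$ for a matrix $L$ acting on the factor $a$. The
Jucys--Murphy elements $J_a=\sum_{b>a}P_{ab}$ commute, and $J_aJ_{a+1}$ commutes
with $P_{a,a+1}$. For $\gamma=(\gamma_1,\dots,\gamma_u)$ put
\[
U_\gamma=\{\xi\in V^{\otimes u}: J_a\xi=\gamma_a\xi\text{ for all }a\}.
\]
By Schur--Weyl duality and \cite{OV}, each non-zero $U_\gamma$ is an irreducible
$GL(V)$-module, and every irreducible polynomial module of degree $u$ occurs.
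Hence the functions $\tr(C^{\otimes u}|U_\gamma)$, $u\geq0$, span the polynomial
class functions of a matrix $C$.

Call a $k\times k$ matrix $L$ over an associative algebra \emph{admissible} if
\[
[L_{pq},L_{p'q'}]=\delta_{qp'}L_{pq'}-\delta_{pq'}L_{p'q},
\]
that is, if
\begin{equation}\label{adm}
[L_{(1)},L_{(2)}]=(L_{(1)}-L_{(2)})P_{12}.
\end{equation}
In that case $L+t$ is admissible for every $t\in\bC$.

\begin{lem}\label{fusion}
Let $L$ be admissible, and define $\Phi_{u+1}=1$ and
$\Phi_a=L_{(a)}\Phi_{a+1}+\Phi_{a+1}J_a$. Then $\Phi_1$ commutes with all
permutations of the factors. On $U_\gamma$ it agrees with
\[
(L_{(1)}+\gamma_1)\cdots(L_{(u)}+\gamma_u).
\]
In particular, this product preserves $U_\gamma$.
\end{lem}

\begin{proof}
The formula on $U_\gamma$ is immediate from the recursion. We show by descending
induction that $\Phi_a$ commutes with the permutations of $a,\dots,u$. Only
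$P=P_{a,a+1}$ has to be checked. Put $\Psi=\Phi_{a+2}$ and
$K_b=\sum_{b'\ge a+2}P_{bb'}$ for $b=a,a+1$. Then
\[
\Phi_a=(L_{(a)}L_{(a+1)}+L_{(a+1)}P)\Psi
+(L_{(a)}\Psi K_{a+1}+L_{(a+1)}\Psi K_a)+\Psi J_aJ_{a+1}.
\]
Each of the three terms commutes with $P$, the first by \eqref{adm}.
\end{proof}

\section{Cyclic symbols}\label{sec:cyclic}

Fix positive integers $N$, $k_i$, $l_i$ with $\sum_{i=1}^N k_il_i\le n$. Write
$z=(X_1,\dots,X_N,w)$, where $X_i$ is a $k_i\times l_i$ matrix and $w$ collects
the remaining coordinates. The blocks are the matrices $X_i$ and the individual
coordinates of $w$. Let $\mathbf A=(A_1,\dots,A_N)$, where $A_i$ is a constant
$k_i\times k_{i+1}$ matrix and $k_{N+1}=k_1$. Put
\[
Z_i=X_iX_i^*,\qquad C=Z_1A_1\cdots Z_NA_N,\qquad c_j=\tr C^j\quad(1\le j\le k_1).
\]
A \emph{cyclic symbol} is a finite sum of functions
$a(r)\varphi(c_1,\dots,c_{k_1})$, with $a$ bounded and measurable and $\varphi$ a
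holomorphic polynomial. Cyclic symbols form an algebra.

\begin{lem}\label{capelli}
Let $X=(x_{ps})$ be one of the blocks $X_i$, and let $Z=XX^*$. Then $L=F_Z$ is
admissible, and $F_{Z^{\otimes u}}$ is the element $\Phi_1$ of
Lemma~\ref{fusion}.
\end{lem}

\begin{proof}
Admissibility follows from
$L_{pq}=\sum_sx_{ps}\partial/\partial x_{qs}+l_i\delta_{pq}$.
Moving $x_{ps}$ past the derivatives gives
\[
F_{Z_{pq}f}=L_{pq}F_f+F_{D_{pq}f},\qquad
D_{pq}=\sum_s\bar x_{qs}\,\partial/\partial\bar x_{ps}.
\]
We have $D_{pq}Z_{p'q'}=\delta_{pq'}Z_{p'q}$, which says that
$D_{(a)}Z_{(b)}=Z_{(b)}P_{ab}$. By the Leibniz rule,
\[
F_{Z_{(a)}\cdots Z_{(u)}}
=L_{(a)}F_{Z_{(a+1)}\cdots Z_{(u)}}+F_{Z_{(a+1)}\cdots Z_{(u)}}J_a .\qedhere
\]
\end{proof}

\begin{thm}\label{commute}
For every $\mathbf A$ and every $\lambda>-1$, the Toeplitz operators with cyclic
symbols commute. If the functions $c_j$ are real, then the Toeplitz operators
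whose symbols are arbitrary bounded measurable functions of
$(r,c_1,\dots,c_{k_1})$ commute.
\end{thm}

\begin{proof}
Put $L^i=F_{Z_i}$ and
\[
\bL(t)=(L^1+t)A_1\cdots(L^N+t)A_N,\qquad
\bL_\gamma(t)=\bL_{(1)}(t+\gamma_1)\cdots\bL_{(u)}(t+\gamma_u).
\]
Entries belonging to different blocks commute, and $A_i^{\otimes u}$ intertwines
permutations. By Lemma~\ref{fusion}, $\bL_\gamma(t)$ therefore preserves
$U_\gamma$. Let $\tau_\gamma(t)$ be its trace over $U_\gamma$. This is a
differential operator depending polynomially on $t$. Lemma~\ref{capelli} gives
\begin{equation}\label{transfer}
F_{\tr(C^{\otimes u}|U_\gamma)}=\tau_\gamma(0).
\end{equation}

Let $R_{ab}(t)=t-P_{ab}$ be Yang's solution of the Yang--Baxter equation.
Expanding both sides shows that \eqref{adm} is equivalent to
\[
R_{12}(t-t')(L_{(1)}+t)(L_{(2)}+t')=(L_{(2)}+t')(L_{(1)}+t)R_{12}(t-t').
\]
Since $A_i\otimes A_i$ intertwines flips, the same identity holds with $\bL(t)$
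and $\bL(t')$ in place of $L+t$ and $L+t'$.

Take $\gamma$ and $\gamma'$ of lengths $u$ and $v$. In
$V^{\otimes u}\otimes V^{\otimes v}$, where $V=\bC^{k_1}$, label the first $u$
factors by $a$ and the last $v$ factors by $b$. Put
\[
\mathcal R=\prod_{b\text{ decreasing}}\ \prod_{a\text{ increasing}}
R_{ab}(t+\gamma_a-\gamma'_b).
\]
Repeated use of the last identity gives
\begin{equation}\label{RLL}
\mathcal R\,\bL_\gamma(t)\bL_{\gamma'}(0)
=\bL_{\gamma'}(0)\bL_\gamma(t)\,\mathcal R ,
\end{equation}
where $\bL_{\gamma'}$ acts on the last $v$ factors.

We claim that $\mathcal R$ preserves $U_\gamma\otimes U_{\gamma'}$. Let $E_{pq}$
denote the matrix units. For fixed $b$, the product over $a$ is the product in
Lemma~\ref{fusion} for the admissible matrix
$((t-\gamma'_b)\delta_{pq}-E_{qp})$, whose entries act on the factor $b$. So it
preserves $U_\gamma$. Next, factors with disjoint indices commute, so the two
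products in $\mathcal R$ may be interchanged. For fixed $a$, transposition in the
factor $a$ reverses the product over $b$. Up to sign, the result is the product in
Lemma~\ref{fusion} for $\gamma'$ and the admissible matrix
$(E_{pq}-(t+\gamma_a)\delta_{pq})$. So it preserves $U_{\gamma'}$, and the claim
follows.

For large $t$ the numerical matrix $\mathcal R$ is invertible. Taking the trace
over $U_\gamma\otimes U_{\gamma'}$ in \eqref{RLL}, we get
$[\tau_\gamma(t),\tau_{\gamma'}(0)]=0$ for large $t$, and hence for all $t$.
The function $\tr(C^{\otimes u}|U_\gamma)$ has bidegree $(u,u)$ in each $X_i$.
The first assertion now follows from \eqref{transfer} and Lemma~\ref{fock}.

If the $c_j$ are real, the polynomials in the $r_i^2$ and the $c_j$ are
weak$^*$ dense among the bounded measurable functions of these quantities.
The map $f\mapsto T_f$ is continuous from the weak$^*$ topology to the weak
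operator topology. We may thus pass to the limit in each symbol in turn.
\end{proof}

There are two natural real cases. For $N=1$ and $A_1=A_1^*$, the symbols are the
bounded functions of $r$ and of the spectrum of $X_1^*A_1X_1$. For $N=2$ and
$A_2=A_1^*$, they are the bounded functions of $r$ and of the singular values of
$X_1^*A_1X_2$.

Let $\cT_\lambda(\mathbf A)$ be the unital Banach algebra generated by the
Toeplitz operators whose symbols are polynomials in the $r_i^2$ and the $c_j$.
Let $\cB_\ka$ be its restriction to $H_\ka$. By Lemma~\ref{fock}, $\cB_\ka$ is
generated by the operators $F_{\varphi(c_1,\dots,c_{k_1})}$ and does not depend
on $\lambda$.

\section{The algebras $\cB_\ka$ for two vector blocks}\label{sec:two}

In this section $N=2$, and $X_1=x$ and $X_2=y$ are vectors in $\bC^k$. Then
$c_j=c^j$, where $c=(x^*A_1y)(y^*A_2x)$. The operators $F_{c^u}$ do not involve
$w$, so we ignore these coordinates. We assume that the eigenvalues
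$\alpha_1,\dots,\alpha_k$ of $A_1A_2$ are distinct and non-zero, and we write
$\cU\subset\bC^k$ for the set of such tuples.

For a matrix $\Lambda$ of small norm, evaluation of a Gaussian integral gives
\begin{equation}\label{gauss}
(F_{\exp\langle\Lambda z,z\rangle}\psi)(z)
=\det(1-\Lambda)^{-1}\,\psi\big((1-\Lambda)^{-1}z\big).
\end{equation}
Both sides may be expanded in powers of $\Lambda$. It follows that replacing
$(A_1,A_2)$ by $(SA_1S'^{-1},S'A_2S^{-1})$, with $S,S'\in GL_k$, conjugates all
the $F_{c^u}$ by one linear substitution in $x$ and in $y$. We may therefore take
\[
c=\Big(\sum_jx_j\bar y_j\Big)\Big(\sum_j\alpha_jy_j\bar x_j\Big).
\]
If all $\alpha_j>0$, a diagonal substitution makes $c$ real. In that case the
$F_{c^u}$ are simultaneously diagonalizable.

For $m\in\bZ_+^k$, let $V_m$ be the space of polynomials that are homogeneous of
degree $m_j$ in $(x_j,y_j)$ for each $j$. Let $V_{m,d}\subset V_m$ consist of
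those of degree $d$ in $y$. These spaces are invariant under the $F_{c^u}$, and
$H_\ka$ is the sum of the $V_{m,\ka_2}$ with $|m|=\ka_1+\ka_2$. Note that
$\dim V_m=\prod_j(m_j+1)$ and $\dim V_{m,d}=\dim V_{m,|m|-d}$. We fix $m$ and put
\[
W=\prod_j(1-\alpha_j\sigma)^{m_j},\qquad
t_j=\frac{\alpha_j\sigma}{1-\alpha_j\sigma},\qquad
\theta=\sigma\frac{d}{d\sigma},\qquad \tau=\sum_jm_jt_j=-\frac{\theta W}{W}.
\]
Define $G=G(s,s')$ on $V_m$ by the substitution
\[
x_j\mapsto x_j+s'\alpha_jy_j,\qquad y_j\mapsto y_j+sx_j .
\]
Write $\sigma=ss'$, and let $Q(\sigma)$ be the sum of the terms of $G$ in which
$s$ and $s'$ have equal exponents. Then $Q$ is a polynomial and $Q(0)=I$.

\begin{lem}\label{generating}
On $V_m$ we have
\[
\sum_{u\ge0}\frac{\sigma^u}{(u!)^2}F_{c^u}
=\frac{Q(\sigma)}{\prod_j(1-\alpha_j\sigma)^{m_j+1}} .
\]
\end{lem}

\begin{proof}
Apply \eqref{gauss} with
$\langle\Lambda z,z\rangle=s\sum x_j\bar y_j+s'\sum\alpha_jy_j\bar x_j$.
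In the variables $(x_j,y_j)$ we have $\det(1-\Lambda)=1-\alpha_j\sigma$ and
$(1-\Lambda)^{-1}=(1+\Lambda)/(1-\alpha_j\sigma)$. Now compare the terms with
equal exponents of $s$ and $s'$.
\end{proof}

Put $e_j=x_j\partial_{y_j}$ and $f_j=y_j\partial_{x_j}$, and define
\begin{gather*}
\sE=\sum_j(1+t_j)e_j,\quad \sF=\sum_jt_jf_j,\quad
\sX=\sum_jt_jx_j\partial_{x_j},\quad \sY=\sum_jt_jy_j\partial_{y_j},\\
\sV=\theta\sY+\sX\sY-\sF\sE .
\end{gather*}

\begin{lem}\label{ode}
We have $\theta^2Q+\tau\theta Q+Q\sV=0$. Moreover, $\sV=\sum_jt_j\sh_j$, where the
operators $\sh_j$ do not depend on $\sigma$ and are rational in $\alpha$, without
poles in $\cU$. They generate the same unital algebra on $V_m$ as the $F_{c^u}$.
On $V_{m,d}$ we have $\sum_j\sh_j=-d(|m|-d)$.
\end{lem}

\begin{proof}
The chain rule gives
\[
s\partial_sG=G(s\sE-\sY),\qquad s'\partial_{s'}G=G(s^{-1}\sF-\sX).
\]
Let $s^{-1}R(\sigma)$ be the sum of the terms of $G$ in which the exponent of
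$s'$ exceeds that of $s$ by one. Comparing terms, we find
\[
\theta Q+Q\sY=R\sE,\qquad \theta R=Q\sF-R\sX .
\]
Since $\theta t_j=t_j(1+t_j)$, we have $[\sX,\sE]=\theta\sE$. Therefore
$\theta(R\sE)=Q\sF\sE-R\sE\sX$. Substituting the first equation and using
$\sX+\sY=\tau$ gives the differential equation.

The terms of $\sV$ involving only the index $j$ add up to
$-t_j(x_j\partial_{x_j})(y_j\partial_{y_j})$. The other terms are linear in
$t_1,\dots,t_k$, because
\[
t_jt_l=\frac{\alpha_lt_j-\alpha_jt_l}{\alpha_j-\alpha_l}\qquad(j\ne l).
\]
This defines the $\sh_j$. Letting $\sigma\to\infty$, so that $t_j\to-1$, gives
their sum.

The $t_j$ are linearly independent and $\sV=-Q^{-1}(\theta^2Q+\tau\theta Q)$.
Hence the $\sh_j$ lie in the algebra generated by the coefficients of $Q$.
Conversely, $\tau$ and $\sV$ vanish at $\sigma=0$, so the equation determines the
coefficients of $Q$ recursively as polynomials in the $\sh_j$. It remains to
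apply Lemma~\ref{generating}.
\end{proof}

In particular, the $\sh_j$ commute, by Theorem~\ref{commute} and Lemma~\ref{fock}.

\begin{lem}\label{simple}
Every joint eigenspace of $\sh_1,\dots,\sh_k$ in $V_{m,d}$ has dimension one.
\end{lem}

\begin{proof}
Put $E=\sum_je_j$, $D=\sE-E$ and $S=\sX-\sY$. Then $[\sE,E]=0$, and
\begin{gather*}
[\sX,E]=D,\qquad[\sY,E]=-D,\qquad[\theta\sY,E]=-\theta\sE,\\
[\sF,E]=-S,\qquad[\sY,D]=D-\theta\sE .
\end{gather*}
These relations give $[\sV,E]=SE-D$, and so
\[
E\sV=(\sV-S-1)E+\sE,\qquad ES=(S+2)E-2\sE .
\]
By induction on $i\geq1$,
\begin{equation}\label{descent}
E^i\sV=(\sV-iS-i^2)E^i+i^2\,\sE E^{i-1}.
\end{equation}

Let $\psi\in V_{m,d}$ lie in a joint eigenspace, and suppose that $E^i\psi=0$
for some $1\le i\le d$. By \eqref{descent}, $\sE E^{i-1}\psi=0$ for all $\sigma$.
The functions $1+t_j$ are linearly independent, so $e_jE^{i-1}\psi=0$ for every
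$j$. Thus $E^{i-1}\psi$ does not depend on $y$. It is homogeneous of degree
$d-i+1>0$ in $y$, so it is zero. Consequently $E^d$ is injective on the
eigenspace, and it takes values in the line $V_{m,0}=\bC x^m$.
\end{proof}

For $h\in\bC^k$, consider the scalar Fuchsian equation
\begin{equation}\label{scalar}
\theta^2\eta+\tau\theta\eta+\Big(\sum_jh_jt_j\Big)\eta=0 .
\end{equation}
Its exponents are $0,0$ at the origin and $0,m_j+1$ at $\sigma_j=1/\alpha_j$.
Look for a solution $\sum_i\eta_i(\sigma-\sigma_j)^i$ with $\eta_0=1$. In the
Frobenius recursion, $(i+1)(i-m_j)\eta_{i+1}$ is equal to $\sigma_j^{-1}h_j\eta_i$
plus a constant multiple of $\eta_i$ plus a combination of
$\eta_0,\dots,\eta_{i-1}$ with coefficients affine in $h$. The step $i=m_j$ shows
that such a solution exists if and only if $\Pi_j(h)=0$, for a polynomial
\[
\Pi_j(h)=h_j^{m_j+1}+\text{terms of total degree at most }m_j .
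\]
The coefficients of $\Pi_j$ are rational in $\alpha$, without poles in $\cU$.
The system $\Pi_1=\dots=\Pi_k=0$ has at most $\prod_j(m_j+1)$ solutions, counted
with multiplicity.

Let $\Sigma_m$ be the set of pairs $(p,q)$ of coprime polynomials such that
\begin{equation}\label{wronski}
p(0)=1,\qquad q(0)=0,\qquad
p^2+\sigma(pq'-p'q)=\prod_j(1-\alpha_j\sigma)^{m_j}.
\end{equation}
The last condition says that $(\log\sigma+q/p)'=W/(\sigma p^2)$, so it prescribes
the critical points of $\log\sigma+q/p$. In particular $p$ determines $q$.
If $\deg q>\deg p$, the left side of the last equation in \eqref{wronski} has
degree $\deg p+\deg q$. Otherwise it has degree $2\deg p$. In both cases
$2\deg p\le|m|$.

\begin{lem}\label{zeros}
The common zeros $h$ of the $\Pi_j$ are in bijection with $\Sigma_m$. Under this
bijection, $p$ and $p\log\sigma+q$ solve \eqref{scalar}, and
\[
\sum_jh_j=-\deg p\,(|m|-\deg p).
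\]
If $2\deg p<|m|$, then $h$ has multiplicity at least two.
\end{lem}

\begin{proof}
Let $h$ be a common zero. Near the origin, \eqref{scalar} has solutions $p$ and
$p\log\sigma+q$ with $p,q$ holomorphic, $p(0)=1$ and $q(0)=0$. All solutions are
holomorphic at every $\sigma_j$, so $p$ and $q$ are entire. They are polynomials
because infinity is a regular singular point. Abel's formula for the Wronskian
gives \eqref{wronski}. At every $\sigma\ne0$ some solution is non-zero, so $p$ and
$q$ are coprime.

Conversely, let $(p,q)\in\Sigma_m$. By \eqref{wronski}, the functions $p$ and
$p\log\sigma+q$ satisfy a common equation
$\theta^2\eta+\tau\theta\eta+v\eta=0$. The function
$v=-(\theta^2p+\tau\theta p)/p$ is rational, vanishes at $0$, and is bounded at
infinity. At each $\sigma\ne0$ we may compute $v$ from a solution that does not
vanish there. Hence its poles are simple and lie among the $\sigma_j$. Thus
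$v=\sum h_jt_j$ for a unique $h$, and $\Pi_j(h)=0$ for all $j$. The formula for
$\sum h_j$ is the indicial equation at infinity.

Finally, let $d=\deg p<|m|/2$ and suppose that $h$ is a simple zero. Add
$-\varepsilon^2\eta$ to the left side of \eqref{scalar}. The $\Pi_j$ then depend
polynomially on $\varepsilon^2$. By the implicit function theorem they have a
common zero $h(\varepsilon)=h+O(\varepsilon^2)$. For small $\varepsilon\ne0$ the
exponents at the origin are $\pm\varepsilon$. As above, there is a solution
$\sigma^\varepsilon\tilde p$ with $\tilde p$ a non-zero polynomial. The number
$\zeta=\varepsilon+\deg\tilde p$ satisfies
\[
\zeta^2-|m|\zeta-\sum_jh_j(\varepsilon)-\varepsilon^2=0 .
\]
For $\varepsilon=0$ this equation has the distinct roots $d$ and $|m|-d$. Hence
$\operatorname{dist}(\zeta,\bZ)=O(\varepsilon^2)$. This contradicts
$\zeta\in\varepsilon+\bZ$.
\end{proof}

\begin{lem}\label{nolog}
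The determinant of $Q(\sigma_j)$ on $V_m$ is a non-zero polynomial with integer
coefficients in the ratios $\alpha_l/\alpha_j$. For every $\alpha\in\cU$ we have
$\Pi_j(\sh_1,\dots,\sh_k)=0$.
\end{lem}

\begin{proof}
In the monomial basis, the entries of $Q$ are integer polynomials in the
variables $\alpha_l\sigma$. Set $\alpha_j\sigma=1$, and set $\alpha_l\sigma=0$ for
$l\ne j$. Any term that converts a letter $y_l$ with $l\ne j$ into $x_l$ then
raises the degree in $y_j$. The remaining terms multiply a monomial containing
$x_j^ay_j^b$ by $\sum_i\binom ai\binom bi>0$. So the matrix is triangular and
invertible, which proves the first assertion.

By Lemma~\ref{ode}, the Frobenius recursion applies to the polynomial solution
$Q$, and it gives $Q(\sigma_j)\Pi_j(\sh_1,\dots,\sh_k)=0$. The second assertion
follows for a dense set of $\alpha$, and then for all $\alpha\in\cU$ by
continuity.
\end{proof}

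\begin{thm}\label{spectrum}
Let $\alpha\in\cU$ and $0\le d\le|m|$. The joint eigenspaces of the operators
$F_{c^u}$ in $V_{m,d}$ are one-dimensional. They are in bijection with the pairs
$(p,q)\in\Sigma_m$ such that $\deg p=\min(d,|m|-d)$. The eigenvalue of $F_{c^u}$
corresponding to $(p,q)$ is $(u!)^2\,\omega_u(m,p)$, where
\begin{equation}\label{omega}
\sum_{u\ge0}\omega_u(m,p)\,\sigma^u
=\frac{p(\sigma)}{\prod_j(1-\alpha_j\sigma)^{m_j+1}} .
\end{equation}
\end{thm}

\begin{proof}
By Lemmas~\ref{ode} and~\ref{simple}, the eigenspaces are lines, labelled by the
joint eigenvalues $h$ of the $\sh_j$. By Lemmas~\ref{nolog} and~\ref{zeros}, each
such $h$ corresponds to a pair in $\Sigma_m$. Comparing the two formulas for
$\sum h_j$ gives $\deg p=\min(d,|m|-d)$. The eigenvalue of $Q$ is a solution of
\eqref{scalar} that is holomorphic and equal to $1$ at the origin, so it is $p$.
Formula \eqref{omega} now follows from Lemma~\ref{generating}.

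It remains to show that every pair occurs. Let $\cU_0$ be the set of
$\alpha\in\cU$ for which there are $\dim V_{m,d}$ distinct joint eigenvalues in
$V_{m,d}$ for every $d$. By Lemma~\ref{simple}, $\cU_0$ contains all positive
tuples in $\cU$. At such a tuple, some linear combination of the $\sh_j$ has
simple spectrum on each $V_{m,d}$. Its discriminants are non-zero rational
functions of $\alpha$, so $\cU_0$ is dense.

Let $\alpha\in\cU_0$, and let $n_d$ be the number of pairs with $\deg p=d$. Then
$n_d\ge\dim V_{m,d}$ for $2d\le|m|$. On the other hand, Lemma~\ref{zeros} gives
\[
\sum_{2d<|m|}2n_d+n_{|m|/2}\ \le\ \prod_j(m_j+1)
=\sum_{2d<|m|}2\dim V_{m,d}+\dim V_{m,|m|/2},
\]
where the terms with index $|m|/2$ are omitted if $|m|$ is odd. Hence
$n_d=\dim V_{m,d}$, and every pair with $\deg p=d$ occurs both in $V_{m,d}$ and in
$V_{m,|m|-d}$.

Now let $\alpha\in\cU$ be arbitrary. An isolated zero of a holomorphic map
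$\bC^k\to\bC^k$ persists under small perturbations. So each common zero $h$ of
the $\Pi_j$ is a limit of common zeros for parameters in $\cU_0$. By the formula
for $\sum h_j$, the approximating zeros eventually have the same value of
$\deg p$. A limit point of the corresponding unit eigenvectors is a joint
eigenvector with eigenvalue $h$.
\end{proof}

\section{Gelfand theory of $\cT_\lambda(\mathbf A)$}\label{sec:gelfand}

We return to the general setting of Section~\ref{sec:cyclic}. Let $\Omega$ be the
image of the unit sphere under the map $((r_i^2)_i,c_1,\dots,c_{k_1})$, and let
$\widehat\Omega$ be its polynomially convex hull. Let $P(\Omega)$ be the uniform
closure of the holomorphic polynomials on $\Omega$. We write $\cK$ for the compact
operators and $M(\cdot)$ for the maximal ideal space.

We use Coburn's theorem \cite{Co} in its standard form for weighted Bergman spaces.
It states that $T_f+\cK\mapsto f|_{\partial\bB^n}$ is an isomorphism onto
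$C(\partial\bB^n)$ from the quotient by $\cK$ of the $C^*$-algebra generated by
the $T_f$ with $f\in C(\overline{\bB^n})$.

\begin{thm}\label{gelfand}
All the projections $P_\ka$ belong to $\cT=\cT_\lambda(\mathbf A)$, and
$\cT/(\cT\cap\cK)$ is isometrically isomorphic to $P(\Omega)$. As a set,
\[
M(\cT)=\widehat\Omega\ \sqcup\ \bigsqcup_\ka M(\cB_\ka).
\]
The Gelfand transform of $T\in\cT$ is given on $\widehat\Omega$ by its image in
$P(\Omega)$. At $\chi\in M(\cB_\ka)$, which is an isolated point, its value is
$\chi(T|_{H_\ka})$.
\end{thm}

\begin{proof}
Let $n_i$ be the dimension of the $i$-th block. By Lemma~\ref{fock}, on $H_\ka$,
\[
T_{r_i^2}=\frac{\ka_i+n_i}{\nu+|\ka|},\qquad
T_{1-|z|^2}=\frac{\lambda+1}{\nu+|\ka|}.
\]
The second operator is compact and self-adjoint, so its eigenprojections lie in
$\cT$. The first operators separate the $\ka$ with a given value of $|\ka|$. Hence
$P_\ka\in\cT$.

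Put $P^{(d)}=\sum_{|\ka|\le d}P_\ka$. For $T\in\cT$ we have
$TP^{(d)}\in\cT\cap\cK$, and $\|T-TP^{(d)}\|$ tends to the essential norm of $T$.
So the norm of $\cT/(\cT\cap\cK)$ is the essential norm, and Coburn's theorem
identifies this quotient with $P(\Omega)$.

A character that equals $1$ on some $P_\ka$ factors through the
finite-dimensional algebra $P_\ka\cT\cong\cB_\ka$, and it is isolated.
A character that vanishes on all the $P_\ka$ vanishes on $\cT\cap\cK$, because
$TP^{(d)}\to T$ in norm for compact $T$. It is therefore a point of
$M(P(\Omega))=\widehat\Omega$. Conversely, all these functionals are characters
of $\cT$.
\end{proof}

Combining this with Theorem~\ref{spectrum} and Lemma~\ref{fock}, we obtain:

\begin{cor}
In the setting of Section~\ref{sec:two}, the points of $M(\cB_\ka)$ are exactly
the characters determined by
\[
T_{c^u}|_{H_\ka}\longmapsto\frac{(u!)^2\,\omega_u(m,p)}{(\nu+|\ka|)_{2u}},
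\qquad u\ge0,
\]
where $|m|=\ka_1+\ka_2$, $(p,q)\in\Sigma_m$ and $\deg p=\min(\ka_1,\ka_2)$.
Two choices of $(m,p)$ give the same character if and only if they give the same
rational function \eqref{omega}.
\end{cor}

\section{Spectral invariance and the radical}\label{sec:rad}

\begin{prop}
If $l_1=\dots=l_N=1$, then $\widehat\Omega=\Omega$, and $\cT_\lambda(\mathbf A)$ is
inverse closed in the algebra of all bounded operators.
\end{prop}

\begin{proof}
Here $c_j=c_1^j$, so we may regard $\Omega$ as the image of the map
$((r_i^2)_i,c_1)$. Its fibre over $(r_i^2)_i$ is $r_1^2\cdots r_N^2\,\Omega_0$,
where $\Omega_0$ is the range of $c_1$ on the product of the unit spheres.

If $N=1$, then $\Omega_0$ is a numerical range and is convex. If all $k_i=1$, it
is a point. Otherwise $N\geq2$ and some $k_i\ge2$. Fixing the other blocks
exhibits $\Omega_0$ as a union of numerical ranges of matrices of rank at most one
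on $\bC^{k_i}$. Each of these is convex and contains $0$. In every case
$\Omega_0$ is star-shaped, hence polynomially convex. A compact set fibred over a
set of real coordinates, with polynomially convex fibres, is polynomially convex.
Thus $\widehat\Omega=\Omega$.

If $T\in\cT_\lambda(\mathbf A)$ is an invertible operator, then all its blocks
are invertible and its image in $P(\Omega)$ has no zeros on $\Omega$. By
Theorem~\ref{gelfand}, its Gelfand transform has no zeros.
\end{proof}

\begin{thm}
The radical of $\cT_\lambda(\mathbf A)$ is the norm closure of the algebraic
direct sum $\bigoplus_\ka\Rad\cB_\ka$.

In the setting of Section~\ref{sec:two}, the algebra $\cT_\lambda(\mathbf A)$ is
semi-simple if and only if, for all $m$ and all $d\le|m|/2$, the number of pairs
in $\Sigma_m$ with $\deg p=d$ equals the coefficient of $s^d$ in
$\prod_j(1+s+\dots+s^{m_j})$. This holds whenever all $\alpha_j>0$.
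\end{thm}

\begin{proof}
By Theorem~\ref{gelfand}, $T$ is in the radical if and only if $T$ is compact and
all its blocks are nilpotent. Such a $T$ is the norm limit of $TP^{(d)}$. This
gives the first assertion.

Hence semi-simplicity means that the $F_{c^u}$ are simultaneously diagonalizable
on every $V_{m,d}$. By Theorem~\ref{spectrum}, this happens exactly when the
number of pairs equals $\dim V_{m,d}$, which is the stated coefficient.
\end{proof}

The radical can be non-zero. Take $k=2$, $m=(2,1)$ and $d=1$, so that
$\dim V_{m,d}=2$. By \eqref{scalar}, the root of $p$ satisfies $1+\tau=0$, that is,
\[
1+\alpha_1\sigma-2\alpha_1\alpha_2\sigma^2=0 .
\]
For $\alpha_1=-8\alpha_2$ this equation has only one root.

\section{Maximal abelian algebras}\label{sec:masa}

Let $n\ge4$ and $2\le k\le n/2$, and write
$z=(x,y,w)\in\bC^k\times\bC^k\times\bC^{n-2k}$. Let $A\in GL_k(\bC)$ have distinct
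singular values $a_1,\dots,a_k$. Denote by $\cS_A$ the algebra of all bounded
measurable functions of
\[
|x|^2,\quad|y|^2,\quad|w_1|^2,\ \dots,\ |w_{n-2k}|^2,\quad
c=|\langle Ax,y\rangle|^2 .
\]
It is the weak$^*$ closure of a self-adjoint algebra of polynomials. After unitary
changes of $x$ and $y$ we may assume that $A=\operatorname{diag}(a_j)$. This is
the setting of Section~\ref{sec:two} with $\alpha_j=a_j^2$, and the substitution
used there is diagonal and preserves each $V_{m,d}$. Put
$\rho_j=|x_j|^2+|y_j|^2$.

\begin{thm}\label{masa}
There is a basis of the polynomials, orthogonal for every $\lambda>-1$, that
diagonalizes all $T_f$ with $f\in\cS_A$ for every $\lambda$. It is indexed by the
triples $(\ka,m,p)$ with $|m|=\ka_1+\ka_2$, $(p,q)\in\Sigma_m$ and
$\deg p=\min(\ka_1,\ka_2)$.

These operators, together with $T_{\rho_1},\dots,T_{\rho_k}$, generate a maximal
abelian von Neumann algebra. If $a_1,\dots,a_k$ are algebraically independent over
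$\mathbb Q$, and thus for almost every $A$, the operators $T_f$ with $f\in\cS_A$
generate this algebra by themselves.
\end{thm}

\begin{proof}
The operators $F_{c^u}$ are self-adjoint on each $H_\ka$. So
Theorem~\ref{spectrum} provides an orthogonal basis of joint eigenvectors that
does not depend on $\lambda$. By Lemma~\ref{fock} and weak$^*$ approximation, it
diagonalizes every $T_f$ with $f\in\cS_A$.

The von Neumann algebra generated by these operators contains $P_\ka$ and
$F_{c^u}P_\ka$. It therefore distinguishes $\ka$ and the rational function
\eqref{omega}. The operator $T_{\rho_j}$ has eigenvalue $(m_j+2)/(\nu+|\ka|)$, so
the $T_{\rho_j}$ determine $m$, and then \eqref{omega} determines $p$. Thus we
obtain all diagonal operators, and these form a maximal abelian algebra.

If the $a_j$ are algebraically independent, then $p(\sigma_j)\ne0$ by
Lemma~\ref{nolog}. In this case \eqref{omega} has a pole of order exactly
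$m_j+1$ at $\sigma_j$, so it determines both $m$ and $p$.
\end{proof}

We next show that these algebras are not explained by symmetry. Let
\[
\widetilde\Delta=(1-|z|^2)\sum_{i,j}(\delta_{ij}-z_i\bar z_j)\,
\partial_i\bar\partial_j
\]
be the invariant Laplacian. It commutes with the automorphisms of the ball and
maps polynomials to polynomials.

\begin{thm}\label{nogroup}
Let $\mathcal E$ be an algebra of polynomials in $z,\bar z$ that contains $|z|^2$
and $c$ and is invariant under $\widetilde\Delta$. Then there is
$g\in\mathcal E$ such that $[T_g,T_c]\ne0$ for every $\lambda>-1$.

Consequently, if a subgroup of $\operatorname{Aut}(\bB^n)$ fixes every function in
$\cS_A$, then its invariant symbols generate a non-commutative Toeplitz algebra
for every $\lambda$.
\end{thm}

\begin{proof}
Put $\rho=\sum_j\alpha_j\rho_j$. Then $\widetilde\Delta c=(1-|z|^2)(\rho-4c)$, so
$g=(1-|z|^2)\rho c$ belongs to $\mathcal E$. By Lemma~\ref{fock}, applied with a
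single block, it suffices to show that $[F_{\rho c},F_c]\ne0$.

With $D_j=(x_j\partial_{x_j}+1)(y_j\partial_{y_j}+1)$ we have
\[
F_c=\sum_j\alpha_jD_j+\sum_{j\ne l}a_ja_l\,e_jf_l .
\]
If $f$ has bidegree $(e,e)$ in $(x_j,y_j)$, polar coordinates give
$F_{\rho_jf}=(m_j+2+e)F_f$ on $V_m$. Hence, on $V_m$,
\[
F_{\rho c}=\Big(\sum_j\alpha_j(m_j+2)\Big)F_c+2\sum_j\alpha_j^2D_j
+\sum_{j\ne l}(\alpha_j+\alpha_l)a_ja_l\,e_jf_l .
\]
Take $m=(2,1,0,\dots,0)$ and the space $V_{m,1}$, which has the basis
$x_1y_1x_2$, $x_1^2y_2$. Modulo the span of $I$ and $F_c$, the operator
$F_{\rho c}$ equals
\[
(\alpha_1-\alpha_2)(\alpha_1D_1-\alpha_2D_2).
\]
In this basis $D_1=\operatorname{diag}(4,3)$ and $D_2=2I$, while $F_c$ has
non-zero off-diagonal entries. So the commutator is non-zero.

For the last assertion, let $\mathcal E$ be the algebra of invariant polynomials.
\end{proof}

The first part of the theorem also rules out any geometric construction in which
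the class of symbols is an algebra whose polynomials are preserved by
$\widetilde\Delta$. Finally, we show that the algebras $\cS_A$ depend on $k-1$
essential parameters.

\begin{prop}
Let $A,B\in GL_k(\bC)$ each have distinct singular values. There is
$\phi\in\operatorname{Aut}(\bB^n)$ with $\cS_B\circ\phi=\cS_A$ if and only if the
singular values of $A$ and $B$ are proportional.
\end{prop}

\begin{proof}
Sufficiency follows from the singular value decomposition. For necessity, let
$f\in\cS_A$ be continuous. Then $f$ is invariant under separate rotations of the
blocks. By Fubini's theorem and continuity, for each $x\ne0$ the function
$f(x,\cdot,w)$ is invariant under the unitary maps that preserve the line
$\bC Ax$. The analogous statement holds with $x$ and $y$ exchanged and $A^*$ in
place of $A$. It follows that the Hermitian forms in $\cS_A$ are the linear
combinations of $|x|^2$, $|y|^2$ and the $|w_i|^2$.

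Suppose that $\cS_B\circ\phi=\cS_A$. Then $|\phi|^2$ is rotation invariant, so
$\phi(0)=0$ and $\phi$ is unitary. By the description of the Hermitian forms,
$\phi$ permutes the blocks. As $k\ge2$, it preserves or exchanges the first two.
Therefore $|\langle B'x,y\rangle|^2\in\cS_A$ for some $B'$ with the same singular
values as $B$.

For each $x\ne0$, the line $\bC B'x$ is then invariant under the unitary maps that
preserve $\bC Ax$. So $B'x$ is parallel or orthogonal to $Ax$. By connectedness,
the same alternative holds for all $x\neq0$. Orthogonality would give $A^*B'=0$,
which is impossible. Hence $B'$ is a scalar multiple of $A$.
\end{proof}

We do not claim that cyclic symbols, together with the previously known classes,
exhaust the commuting algebras of symbols. We have not settled whether algebras
with the properties in Theorems~\ref{masa} and~\ref{nogroup} exist in dimensions
two and three. For general cyclic data, Theorem~\ref{gelfand} reduces the Gelfand
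theory to the finite-dimensional algebras $\cB_\ka$, whose characters we have
computed explicitly only in the setting of Section~\ref{sec:two}.

\end{document}
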